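\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sv}{\mathsf s}
\newcommand{\nb}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}

\title[Universality for restricted singular values]{Universality for restricted singular values\\ and uniform sparse recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimum of $\|Ax\|_2$ over a subset $T$ of the unit ball of $\R^n$, for an $m\times n$ random matrix $A$ with independent entries. Oymak and Tropp (2018) proved that this restricted singular value is asymptotically insensitive to the law of the entries when $T$ is convex and $m$ is proportional to $n$. We remove both restrictions: for sub-Gaussian entries of zero mean and unit variance, it is within $o(\sqrt m)$ of its Gaussian value for every $T$ of Gaussian width $O(\sqrt m)$, as soon as $m\gg\log n$.
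We deduce that the threshold for recovering \emph{all} sparse vectors by $\ell_1$ minimization, that is, the neighborliness of the polytope $AB_1^n$, is universal. This is the strong form of the universality proposed by Donoho and Tanner (2009), whose weak form concerns a single vector. For $\log n\log\log n\ll m\ll n$ we also identify the threshold, as $(1+o(1))\,m/(2e\log(n/m))$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider an $m\times n$ random matrix $A=(a_{ij})$ acting on a non-empty subset $T$ of the Euclidean unit ball $B_2^n$, and its \emph{restricted singular value}
\begin{equation}\label{eq:rsv}
\sv(A,T):=\frac1{\sqrt m}\,\inf_{x\in T}\|Ax\|_2\,.
\end{equation}
This quantity measures how far $T$ is from meeting the kernel of $A$, and it underlies most guarantees in dimension reduction and compressed sensing. The leading example is $\ell_1$ minimization. Let $\nb(A)$ be the largest $k$ such that \emph{every} vector $x$ with at most $k$ non-zero coordinates is the unique solution of
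\begin{equation}\label{eq:l1}
\min\{\|x'\|_1:\ Ax'=Ax\}\,.
\end{equation}
Donoho~\cite{Don05} showed that $\nb(A)$ is the neighborliness of the symmetric polytope $AB_1^n$ spanned by the columns of $A$: any $\nb(A)$ signed columns, no two of them antipodal, span a face.

For a matrix $G$ of i.i.d.\ standard Gaussian entries, much is known. Gordon~\cite{Gor88} proved that for $T$ in the unit sphere,
\begin{equation}\label{eq:gordon}
\E\inf_{x\in T}\|Gx\|_2\ge\sqrt{m-1}-w(T)\,,\qquad w(T):=\E\sup_{x\in T}\langle g,x\rangle\,,
\end{equation}
where $g$ is a standard Gaussian vector. For sections of convex cones this locates a sharp transition~\cite{ALMT14}, and in particular the \emph{weak} threshold, up to which \eqref{eq:l1} recovers one given sparse vector. The \emph{strong} threshold $\nb(G)$ is governed by a non-convex set, a union of exponentially many cones. By counting faces, Donoho~\cite{Don06} found an explicit $\rho_S(\delta)>0$ such that $\nb(G)\ge(\rho_S(\delta)-o(1))m$ when $m/n\to\delta\in(0,1)$. Donoho and Tanner~\cite{DT09a} then obtained $\nb(G)\ge(1-o(1))\,m/(2e\log(n/m))$ when $\log n\ll m\ll n$. These computations rest on the rotation invariance of $G$.

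For sub-Gaussian entries, bounds of the same order hold with unspecified constants~\cite{KlM05,MPT07,LMPV17}. On the basis of extensive experiments, Donoho and Tanner~\cite{DT09b} proposed that the Gaussian transitions themselves are universal. Bayati, Lelarge and Montanari~\cite{BLM15} confirmed this for the weak threshold, for a broad class of laws. Oymak and Tropp~\cite{OT18} went further: for $m$ proportional to $n$ and symmetric entries with more than four moments, they extended the lower bound \eqref{eq:gordon} to all $T$ and proved the universality of \eqref{eq:rsv} for convex $T$. Non-convex minimization problems were treated in~\cite{MS22,HS23}, again for $m$ proportional to $n$, and over vectors whose coordinates are all small. To our knowledge, universality has remained open for the strong threshold, for general non-convex sets, and for general sets in the regime $m\ll n$ in which dimension reduction is normally used.

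We settle these three questions here. Fixing $\kappa\ge2$, call $A$ \emph{admissible} if its entries are independent, with laws that may depend on $i,j,m,n$, and
\begin{align}
&\E a_{ij}=0\,,\qquad \E a_{ij}^2=1\,,\label{eq:mom}\\
&\E\exp(a_{ij}^2/\kappa^2)\le2\,.\label{eq:tail}
\end{align}
In particular, $G$ is admissible. Our main result compares any such matrix with $G$.

\begin{theorem}\label{thm:rsv}
For every $\kappa\ge2$, $K\ge1$ and $\epsilon>0$ there is a finite $C$ with the following property. If $m\ge C\log(2n)$, then for any admissible $A$ and any non-empty $T\subset B_2^n$ with $w(T)\le K\sqrt m$,
\[
\P\big(|\sv(A,T)-\E\,\sv(G,T)|>\epsilon\big)\le e^{-m/C}\,.
\]
\end{theorem}

Combining this with \eqref{eq:gordon} gives, for example, Gordon's theorem with its sharp constant for random signs or sparse Bernoulli entries: once $m\ge C(\kappa,\epsilon)\log(2n)$, any $T$ in the unit sphere has $\inf_{x\in T}\|Ax\|_2\ge(1-\epsilon)\sqrt m-w(T)$, except with exponentially small probability. For non-convex $T$ this bound need not be tight, and it is the two-sided comparison of Theorem~\ref{thm:rsv} that leads to the strong threshold.

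\begin{theorem}\label{thm:nb}
Let $A$ have i.i.d.\ entries of a fixed law satisfying \eqref{eq:mom} and \eqref{eq:tail}, and let $G$ be independent of $A$. Suppose $n\to\infty$, with
\begin{equation}\label{eq:regime}
\limsup\frac mn<1\,,\qquad \frac m{\log n\,\log\log n}\to\infty\,.
\end{equation}
\begin{enumerate}
\item[(a)] We have $\nb(A)/\nb(G)\to1$ in probability. In particular, if $m/n\to\delta\in(0,1)$ then $\nb(A)\ge(\rho_S(\delta)-o(1))m$ with probability tending to one.
\item[(b)] If $m/n\to0$, then $\nb(A)\cdot\dfrac{2e\log(n/m)}m\to1$ in probability.
\end{enumerate}
\end{theorem}

The upper bound in part (b) says that the constant $2e$ of~\cite{DT09a}, which comes from expected face counts, is the true threshold. We know of no earlier proof of this, even for $G$.

Our starting point is the scheme by which Dembo, Lubetzky and Zeitouni~\cite{DLZ21} proved universality for asymmetric spin glass dynamics. There, an averaged likelihood is a product over the rows of the disorder, and each factor is compared with its Gaussian version by Lindeberg's method. A lower bound on the factor turns the additive error into a relative one, and the resulting sub-exponential loss is absorbed by an exponentially small probability. We apply this to the factor by which one row of $A$ changes a partition function. The error is then counted per row, so the ambient dimension $n$ does not enter it.

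\begin{remark}\label{rem:proof}
Lindeberg's method was applied to related minimization problems in~\cite{KM11,OT18,HS23}, and row by row in~\cite{MS22,NS23}. For a general $T$ it meets three obstacles. First, $Ax$ may have a few huge coordinates, which destroys the lower bound on the row factor. We show that a minimizer gains nothing from these. Second, $x$ may have large coordinates, for which there is no central limit theorem. As in~\cite{OT18}, we condition on the corresponding columns and use rotation invariance in the others. Third, when $m\ll n$ no net of $e^{O(m)}$ points need approximate $T$, since much of the width can sit at scales that tend to zero. This happens for the set that governs $\nb(A)$. We cut a generic chaining of $T$ at a level that depends on the point, and prove that each remaining cell acts as a Euclidean ball, by a central limit theorem along the \emph{columns}. Cutting the chain near entropy $m$ is familiar from~\cite{KlM05}, and the roundness is a form of the Dvoretzky--Milman phenomenon.
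\end{remark}

\begin{remark}\label{rem:sharp}
The order $\log n$ in Theorem~\ref{thm:rsv} is optimal. If $n=2^m+1$ and $T=\{(e_i-e_j)/\sqrt2:i\ne j\}$, then $\sv(A,T)=0$ for every sign matrix, whereas a union bound gives $\sv(G,T)\ge1/10$ with probability tending to one. The infimum in \eqref{eq:rsv} cannot be replaced by a supremum either. For $T=n^{-1/2}\{\pm1\}^n$ and $m=\lfloor n/100\rfloor$, a sign matrix has $\sup_T\|Ax\|_2\ge\sqrt n$, while $\E\sup_T\|Gx\|_2\le w(T)+\sqrt m<0.9\sqrt n$.
\end{remark}

\begin{remark}\label{rem:open}
For $m/n\to\delta>0$ we do not evaluate $\nb(G)/m$, nor prove that it converges. We also do not treat projections of the simplex. The factor $\log\log n$ in \eqref{eq:regime} is used only to turn approximate null vectors into exact ones, and we expect that it can be dropped.
\end{remark}

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:rsv} to two statements. Proposition~\ref{prop:finite}, on sets of $e^{O(m)}$ weighted points, is proved in Section~\ref{sec:rows}. Proposition~\ref{prop:cells}, which replaces $T$ by such a set, is proved in Section~\ref{sec:columns}. Section~\ref{sec:nb} derives Theorem~\ref{thm:nb}.

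\section{Proof of Theorem~\ref{thm:rsv}: finite weighted sets}\label{sec:reduction}

Fix $\kappa\ge2$ and $K\ge1$. The constants $C_0,c_0>0$ depend only on $\kappa$ and may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-m/C}$ whenever $m\ge C\log(2n)$. Here $C$ may depend on the parameters declared fixed, but not on $m$, $n$, the law of $A$, or the sets involved. For fixed $C'$, an intersection of $(2n)^{C'}$ such events with a common $C$ again holds w.o.p.

Besides Gaussian concentration and the bounded differences inequality, we use the following results. Let $V\subset\Delta B_2^n$ and $u\ge1$. By the matrix deviation inequality~\cite{LMPV17}, an admissible $A$ satisfies
\begin{equation}\label{eq:dev}
\P\Big(\sup_{x\in V}\big|\|Ax\|_2-\sqrt m\,\|x\|_2\big|>C_0(w(V)+\Delta u)\Big)\le2e^{-u^2}\,.
\end{equation}
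If $0\in V$ and $\zeta\in\R^n$ has independent centered coordinates of sub-Gaussian norm $\|\zeta_j\|_{\psi_2}\le\omega$, then by Talagrand's comparison theorem~\cite[\S8.5--8.6]{Ver18},
\begin{equation}\label{eq:comp}
\P\Big(\sup_{x\in V}|\langle\zeta,x\rangle|>C_0\,\omega\,(w(V)+\Delta u)\Big)\le2e^{-u^2}\,.
\end{equation}
Finally, by the majorizing measure theorem~\cite[Ch.~2]{Tal14}, any finite $T\subset\R^n$ has partitions $\cA_\ell$ with $|\cA_\ell|\le2^{2^\ell}$, whose cells $\cA_\ell(x)\ni x$ satisfy
\begin{equation}\label{eq:mm}
\sum_{\ell\ge0}2^{\ell/2}\operatorname{diam}\cA_\ell(x)\le C_0\,w(T)\qquad\text{for all }x\in T\,.
\end{equation}

A \emph{weighted set} is a finite non-empty $\cF\subset B_2^n\times[0,K]$. Let $\chi_R$ be the map that clips each coordinate of a vector to $[-R,R]$, and set
\[
\Psi(A,\cF):=\min_{(x,r)\in\cF}\Big\{\frac{\|Ax\|_2}{\sqrt m}-r\Big\}\,,\qquad
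\Psi_R(A,\cF):=\min_{(x,r)\in\cF}\Big\{\frac{\|\chi_R(Ax)\|_2}{\sqrt m}-r\Big\}\,.
\]
We first check that a small fraction of the rows cannot matter, even if they are selected after seeing $A$. Write $z_I$ for the restriction of a vector $z$ to the index set $I$.

\begin{lemma}\label{lem:trim}
Fix $\epsilon>0$. There is $\delta=\delta(\epsilon,\kappa)\in(0,1)$ such that for any admissible $A$ and any weighted set $\cF$, the following hold w.o.p.
\begin{enumerate}
\item[(a)] For all $(x,r)\in\cF$ and all $I\subset[m]$ with $|I|\le\delta m$,
\[
\Psi(A,\cF)\le m^{-1/2}\|(Ax)_{I^c}\|_2-r+\epsilon\,.
\]
\item[(b)] For all $R\ge(K+2)/\sqrt\delta$, we have $\Psi(A,\cF)-\epsilon\le\Psi_R(A,\cF)\le\Psi(A,\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $I$, choose a minimizer $(x^I,r^I)$ of the right side of (a), as a function of the rows outside $I$. Since $\E\exp(c_0(Ax)_i^2)\le2$ for non-random $x\in B_2^n$, independence of the rows gives
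\[
\P\big(\|(Ax^I)_I\|_2>\epsilon\sqrt m\big)\le2^{\delta m}e^{-c_0\epsilon^2m}\,.
\]
There are at most $(e/\delta)^{\delta m}$ sets $I$, so for small $\delta$, w.o.p.\ none of these events occurs. Evaluating $\Psi$ at $(x^I,r^I)$ then yields (a).

The upper bound in (b) is clear. By \eqref{eq:dev} for a single point, w.o.p.\ $\Psi(A,\cF)\le2$, so a minimizer $(x,r)$ for $\Psi_R$ has $\|\chi_R(Ax)\|_2\le(K+2)\sqrt m$. Hence $I=\{i:|(Ax)_i|>R\}$ has at most $\delta m$ elements. As $\|(Ax)_{I^c}\|_2\le\|\chi_R(Ax)\|_2$, the lower bound follows from (a).
\end{proof}

The theorem rests on the next two propositions.

\begin{proposition}\label{prop:finite}
Fix $M\ge1$ and $\epsilon>0$. For each weighted set $\cF$ with $|\cF|\le e^{Mm}$ there is a non-random $\psi\in\R$ such that for every admissible $A$, w.o.p.
\[
|\Psi(A,\cF)-\psi|\le\epsilon\,.
\]
\end{proposition}

\begin{proposition}\label{prop:cells}
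Fix $\epsilon>0$. There is $M=M(\kappa,K,\epsilon)$ with the following property. For each finite non-empty $T\subset B_2^n$ with $w(T)\le K\sqrt m$ there is a weighted set $\cF$ with $|\cF|\le e^{Mm}$ such that for every admissible $A$, w.o.p.
\[
|\sv(A,T)-\Psi(A,\cF)_+|\le\epsilon\,.
\]
\end{proposition}

Indeed, for finite $T$ the two propositions give a number $\psi$ such that $|\sv(A,T)-\psi_+|\le2\epsilon$ w.o.p., for every admissible $A$. This applies to $G$, which by Gaussian concentration also has $|\sv(G,T)-\E\,\sv(G,T)|\le\epsilon$ w.o.p. Thus $|\psi_+-\E\,\sv(G,T)|\le3\epsilon$, and w.o.p.
\[
|\sv(A,T)-\E\,\sv(G,T)|\le5\epsilon\,.
\]
For a general $T$, take increasing finite subsets whose union is dense in $T$. Their restricted singular values decrease to that of $T$, and the constants do not depend on the subset. Monotone convergence and Fatou's lemma therefore extend the bound to $T$, which proves Theorem~\ref{thm:rsv}.

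\section{Proof of Proposition~\ref{prop:finite}}\label{sec:rows}

The following estimate for a single row is our counterpart of~\cite[Lemma~3.1]{DLZ21}. Its error depends neither on $n$ nor on the number of terms.

\begin{lemma}\label{lem:row}
Let $(\mu_\alpha)$ be a finite probability vector and let $x^\alpha\in B_2^n$ satisfy $\|x^\alpha\|_\infty\le\theta$. Let $B\ge1$, and suppose $\varphi_\alpha\in C^3(\R)$ satisfy $\varphi_\alpha\ge1/B$ and $|\varphi_\alpha^{(p)}|\le B$ for $0\le p\le3$. Set
\[
Z(a):=\sum_\alpha\mu_\alpha\,\varphi_\alpha(\langle a,x^\alpha\rangle)\qquad(a\in\R^n)\,.
\]
If $a$ is a row of an admissible matrix and $g$ is standard Gaussian, then
\[
|\E\log Z(a)-\E\log Z(g)|\le C_0B^6\theta\,.
\]
\end{lemma}

\begin{proof}
Let $t_j:=\sum_\alpha\mu_\alpha|x_j^\alpha|^3$. By Jensen's inequality, $|\partial_j^pZ|\le Bt_j^{p/3}$ for $1\le p\le3$. Since $Z\ge1/B$, everywhere on $\R^n$ we have
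\[
|\partial_j^3\log Z|=\Big|\frac{\partial_j^3Z}Z-\frac{3\,\partial_j^2Z\,\partial_jZ}{Z^2}+\frac{2(\partial_jZ)^3}{Z^3}\Big|\le6B^6t_j\,.
\]
Now replace the coordinates of $a$ by those of $g$ one at a time, as in~\cite{Cha06}. By \eqref{eq:mom} the Taylor terms of order at most two cancel, so the total error is at most $B^6\sum_jt_j(\E|a_j|^3+\E|g_j|^3)$. It remains to note that $\sum_jt_j\le\theta$.
\end{proof}

We next treat weighted sets whose points all have the same large coordinates.

\begin{lemma}\label{lem:group}
Fix $M\ge1$ and $\epsilon>0$. There is $\theta\in(0,1)$ for which the following holds. Let $b\in B_2^n$ have support $S$, and let $\cF$ be a weighted set with $|\cF|\le e^{Mm}$, each of whose points has the form $x=b+x'$ with $x'_S=0$ and $\|x'\|_\infty\le\theta$. Define
\[
\psi_b:=\E\min_{(b+x',r)\in\cF}\Big\{\big\|\,\|b\|_2\,e_1+m^{-1/2}Gx'\big\|_2-r\Big\}\,.
\]
Then for every admissible $A$, w.o.p.\ $|\Psi(A,\cF)-\psi_b|\le10\epsilon$.
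\end{lemma}

\begin{proof}
Take $R$ as in Lemma~\ref{lem:trim}(b). Choose a smooth $f\ge0$, bounded together with its first three derivatives, such that $|f(t)-\min(t^2,R^2)|\le\epsilon^2$ on $\R$. Index the elements of $\cF$ as $(x^\alpha,r_\alpha)$ and let
\[
\Phi(A):=\min_\alpha E_\alpha(A)\,,\qquad E_\alpha(A):=\Big(\epsilon^2+\frac1m\sum_{i=1}^mf\big((Ax^\alpha)_i\big)\Big)^{1/2}-r_\alpha\,.
\]
Then $0\le\Phi(A)-\Psi_R(A,\cF)\le2\epsilon$. Changing one row changes $\Phi$ by at most $\|f\|_\infty/(\epsilon m)$. By the bounded differences inequality and Lemma~\ref{lem:trim}(b), every admissible $A$ therefore satisfies
\begin{equation}\label{eq:conc}
|\Psi(A,\cF)-\E\Phi(A)|\le3\epsilon\qquad\text{w.o.p.}
\end{equation}

Let $H$ be the admissible matrix that agrees with $A$ on the columns in $S$, and with an independent $G$ on the others. To compare $\E\Phi(A)$ with $\E\Phi(H)$, set $\beta:=M/\epsilon$ and
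\[
\Phi_\beta:=-\frac1{\beta m}\log\sum_\alpha e^{-\beta mE_\alpha}\,,\qquad\text{so that}\quad0\le\Phi-\Phi_\beta\le\epsilon\,.
\]
We pass from $A$ to $H$ one row at a time. At step $i$, condition on the other rows of the current matrix and on the entries of row $i$ in the columns $S$. Let $u_\alpha\ge\epsilon^2$ be the quantity under the square root in $E_\alpha$, with its $i$-th summand omitted. Up to an additive term that is fixed by the conditioning, $-\beta m\Phi_\beta$ is the function $\log Z$ of Lemma~\ref{lem:row}, for the vectors $x^\alpha-b$, the weights $\mu_\alpha\propto\exp(-\beta m(\sqrt{u_\alpha}-r_\alpha))$ and
\[
\varphi_\alpha(t)=\exp\Big(-\beta m\Big[\sqrt{u_\alpha+f((Ab)_i+t)/m}-\sqrt{u_\alpha}\,\Big]\Big)\,.
\]
On $[0,\|f\|_\infty]$ the map $v\mapsto m(\sqrt{u+v/m}-\sqrt u)$ and its first three derivatives are bounded, uniformly in $m\ge1$ and $u\ge\epsilon^2$. Thus Lemma~\ref{lem:row} applies with some $B=B(\epsilon,M,f)$, and each step changes $\E\Phi_\beta$ by at most $C_0B^6\theta/(\beta m)$. Choosing $\theta$ with $C_0B^6\theta\le\beta\epsilon$ and summing over the rows, we get
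\begin{equation}\label{eq:swap}
|\E\Phi(A)-\E\Phi(H)|\le2\epsilon\,.
\end{equation}

Finally, $H(b+x')=Ab+Gx'$, where $G$ is independent of $Ab$ and invariant in law under rotations of $\R^m$. So the law of $\Psi(H,\cF)$ is unchanged if $Ab$ is replaced by $\|Ab\|_2\,e_1$. By \eqref{eq:dev}, w.o.p.\ $m^{-1/2}\|Ab\|_2$ is within $\epsilon$ of $\|b\|_2$. Together with Gaussian concentration, this gives $|\Psi(H,\cF)-\psi_b|\le2\epsilon$ w.o.p. Comparing with \eqref{eq:conc} for $H$, we find that $|\E\Phi(H)-\psi_b|\le5\epsilon$. The lemma now follows from \eqref{eq:conc} and \eqref{eq:swap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Assume $\epsilon<1$, take $\theta$ from Lemma~\ref{lem:group}, and let $p:=\lfloor\theta^{-2}\rfloor$. Each $x\in B_2^n$ has at most $p$ coordinates with $|x_j|>\theta$. Round these towards zero to multiples of $\epsilon\theta$, which leaves them non-zero. The result is $\hat x=b+x'\in B_2^n$, where $b$ consists of the rounded coordinates and $x'$ of the remaining ones.

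The difference $x-\hat x$ lies in $\epsilon(\sqrt pB_1^n\cap B_2^n)$, a set of width at most $\epsilon\sqrt{2p\log(2n)}$. By \eqref{eq:dev}, w.o.p.\ $\|A(x-\hat x)\|_2\le2\epsilon\sqrt m$ for all $x\in B_2^n$.

Group the pairs $(\hat x,r)$, for $(x,r)\in\cF$, according to $b$. There are at most $(1+2n/(\epsilon\theta))^p\le(2n)^{C'}$ groups, with $C'=C'(\epsilon,\theta)$. Hence w.o.p.\ the conclusion of Lemma~\ref{lem:group} holds for all groups at once, and then $|\Psi(A,\cF)-\min_b\psi_b|\le12\epsilon$. As $\epsilon$ is arbitrary, this proves the proposition.
\end{proof}

\section{Proof of Proposition~\ref{prop:cells}}\label{sec:columns}

Let $\bar A$ be $A$ with one more row, indexed by $0$, of independent standard Gaussians. For $D\ge1$ define the set of flat directions
\[
\cY_D:=\big\{y=(y_0,\ldots,y_m):\ \|y\|_2=1\,,\ \ |y_i|\le D/\sqrt m\ \text{ for }1\le i\le m\big\}\,.
\]
In such a direction, the image of any set has nearly the support function that it would have under a Gaussian matrix.

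\begin{lemma}\label{lem:column}
Fix $\omega\in(0,1)$ and $D\ge1$. There is $C$ such that if $m\ge C\log(2n)$, then for any $y\in\cY_D$, any finite $V$ with $0\in V\subset\Delta B_2^n$, and any $u\ge1$,
\[
\P\Big(\Big|\max_{x\in V}\langle y,\bar Ax\rangle-w(V)\Big|>C_0\big(\omega\,w(V)+\Delta u\big)\Big)\le6e^{-u^2}\,.
\]
The constant $C_0$ does not depend on $\omega$ or $D$.
\end{lemma}

\begin{proof}
The vector $\xi:=\bar A^{\mathsf T}y$ has independent coordinates, and we couple each of them with a standard Gaussian. Consider the sums $\sum_iv_ia_{ij}$ with $\|v\|_2=1$ and $\|v\|_\infty\le\gamma$. They are uniformly sub-Gaussian, and by Lindeberg's theorem they converge in law to $N(0,1)$ as $\gamma\to0$, uniformly over $v$ and over admissible laws. We may thus fix $\gamma=\gamma(\omega,\kappa)\le1$ so that each such sum can be coupled with a standard Gaussian at $L^4$-distance at most $\omega$.

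Let $\sigma:=D/(\gamma\sqrt m)$, which is at most $\omega$ for large $C$. Split $[m]$ greedily into blocks $I$ with $\sigma_I^2:=\sum_{i\in I}y_i^2\in[\sigma^2,2\sigma^2]$, and one leftover block with $\sigma_I\le\sigma$. Fix a column $j$. Independently over the blocks, couple $\sum_{i\in I}y_ia_{ij}$ with an $N(0,\sigma_I^2)$ variable, and call the difference $\zeta_I$. Each $\zeta_I$ is centered, with $\|\zeta_I\|_{\psi_2}\le C_0\sigma_I$. On a full block $|y_i|/\sigma_I\le\gamma$, so we can arrange that $\|\zeta_I\|_{L^4}\le\omega\sigma_I$. For $|t|\le1/(2\sigma)$, the Cauchy--Schwarz inequality then gives
\[
\E e^{t\zeta_I}\le1+\frac{t^2}2\,\E\big[\zeta_I^2e^{|\zeta_I|/\sigma_I}\big]\le1+C_0\,\omega^2\sigma_I^2t^2\,.
\]
The leftover block has $\log\E e^{t\zeta_I}\le C_0\sigma^2t^2\le C_0\omega^2t^2$ under any coupling. The contribution of row $0$ is already Gaussian. Summing, and doing this independently for each $j$, we get $\xi=g+\zeta$. Here $g$ is standard Gaussian, and the $\zeta_j$ are independent and centered, with $\|\zeta_j\|_{\psi_2}\le C_0$ and
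\[
\log\E e^{t\zeta_j}\le C_1\omega^2t^2\qquad\text{for }|t|\le1/(2\sigma)\,,
\]
for some $C_1=C_1(\kappa)$.

Let $\tau:=C_1\omega^2/\sigma$ and write $\zeta=\zeta'+\zeta''$, where $\zeta'_j:=\zeta_j\one_{\{|\zeta_j|\le\tau\}}$. By Chernoff's bound, $\P(|\zeta_j|>s)\le2\exp(-s^2/(4C_1\omega^2))$ for $0\le s\le\tau$. Hence $\|\zeta'_j\|_{\psi_2}\le C_0\omega$, and by \eqref{eq:comp}, outside an event of probability $2e^{-u^2}$,
\[
\max_{x\in V}|\langle\zeta'-\E\zeta',x\rangle|\le C_0\,\omega\,(w(V)+\Delta u)\,.
\]
Next, choosing $c_0$ with $\E e^{2c_0\zeta_j^2}\le2$, we have
\[
\E e^{c_0\|\zeta''\|_2^2}\le\big(1+2e^{-c_0\tau^2}\big)^n\le2\,.
\]
The last inequality holds for large $C$, because $\tau^2$ is a fixed positive multiple of $m$. So $\|\E\zeta'\|_2=\|\E\zeta''\|_2\le C_0$, and outside an event of probability $2e^{-u^2}$ we have $\|\zeta''\|_2\le C_0u$. Thus $\zeta''+\E\zeta'$ changes $\langle\xi,x\rangle$ by at most $C_0\Delta u$ on $V$. Lastly, $\max_V\langle g,x\rangle$ is within $\sqrt2\Delta u$ of $w(V)$ outside an event of probability $2e^{-u^2}$. Adding the three errors completes the proof.
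\end{proof}

From now on $T$ is as in Proposition~\ref{prop:cells}. By \eqref{eq:dev} there is $K_1=K_1(\kappa,K)\ge K$ such that w.o.p.
\begin{equation}\label{eq:K1}
\|\bar Ax\|_2\le K_1\sqrt m\qquad\text{for all }x\in T\cup(T-T)\,.
\end{equation}
We now cover $T$ by cells that are small enough for Lemma~\ref{lem:column} to survive a union bound over both cells and directions.

\begin{lemma}\label{lem:cover}
Fix $\eta\in(0,1)$. There is $M=M(\kappa,K,\eta)$ such that $T$ is a union of at most $e^{Mm}$ non-random sets $c_V+V$, with $0\in V$, having the following property. For any fixed $D\ge1$ and any admissible $A$, w.o.p.
\begin{equation}\label{eq:round}
\Big|\max_{x\in V}\langle y,\bar Ax\rangle-w(V)\Big|\le\eta\sqrt m\qquad\text{for all cells $V$ and all }y\in\cY_D\,.
\end{equation}
\end{lemma}

\begin{proof}
The set $\cY_D$ contains an $\eta/(2K_1)$-net of at most $(6K_1/\eta)^{m+1}\le e^{Qm}$ points, where $Q\ge1$ does not depend on $D$. Since $V\subset T-T$, by \eqref{eq:K1} it suffices to obtain \eqref{eq:round} on this net, with $\eta/2$ in place of $\eta$.

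Choose $\ell_0$ with $Qm\le2^{\ell_0}<2Qm$, and let $J\ge1$ be an integer. By \eqref{eq:mm}, every $x\in T$ has a level $\ell\in[\ell_0,\ell_0+J)$ at which
\begin{equation}\label{eq:good}
2^{\ell/2}\operatorname{diam}\cA_\ell(x)\le C_0K\sqrt m/J\,.
\end{equation}
The cells of these levels that satisfy \eqref{eq:good} thus cover $T$. Their number is at most $J\,2^{2^{\ell_0+J}}\le e^{Mm}$, for some $M=M(Q,J)$. Write each of them as $c_V+V$, with $c_V$ one of its points, and note that $0\le w(V)\le w(T)\le K\sqrt m$.

For a cell of level $\ell$, apply Lemma~\ref{lem:column} with $u^2=3\cdot2^\ell$. By \eqref{eq:good} the error is at most $C_0K(\omega+1/J)\sqrt m$. This is at most $\eta\sqrt m/2$ once $\omega$ and $J$ are chosen in terms of $\kappa,K,\eta$. Summed over the cells and the net, the failure probability is at most
\[
\sum_{\ell\ge\ell_0}2^{2^\ell}e^{Qm}\cdot6e^{-3\cdot2^\ell}\le6\sum_{\ell\ge\ell_0}e^{-2^\ell}\le12e^{-m}\,.\qedhere
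\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Assume $\epsilon<1$, take $\delta$ from Lemma~\ref{lem:trim}, and set
\[
R:=\frac{3K_1}{\sqrt\delta}\,,\qquad\eta:=\frac{\epsilon^2}{7K}\,,\qquad R':=\frac{RK_1^2}{\epsilon\eta}\,,\qquad D:=\frac{2R'}\epsilon\,.
\]
With the cells of Lemma~\ref{lem:cover}, let $r_V:=w(V)/\sqrt m$ and $\cF:=\{(c_V,r_V)\}$. We work on the event that \eqref{eq:K1} and \eqref{eq:round} hold, together with Lemma~\ref{lem:trim} for both $\cF$ and $T\times\{0\}$. For a given cell, write $z:=Ac_V$ and $\bar z:=\chi_R(z)$.

For the lower bound, suppose first that $\|\bar z\|_2\ge\epsilon\sqrt m$. Then $(0,-\bar z/\|\bar z\|_2)\in\cY_D$. Since $\langle\bar z,z\rangle\ge\|\bar z\|_2^2$, we get from \eqref{eq:round} that for all $x\in V$,
\[
\|z+Ax\|_2\ge\frac{\langle\bar z,z+Ax\rangle}{\|\bar z\|_2}\ge\|\bar z\|_2-w(V)-\epsilon\sqrt m\,.
\]
If $\|\bar z\|_2<\epsilon\sqrt m$, the right side is negative and the bound still holds. So $\sv(A,T)\ge\Psi_R(A,\cF)-\epsilon$. By Lemma~\ref{lem:trim}(b) and $\sv(A,T)\ge0$, it follows that $\sv(A,T)\ge\Psi(A,\cF)_+-2\epsilon$.

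For the upper bound, we claim that each cell admits $x\in V$ and $I\subset[m]$ with $|I|\le\delta m$ such that
\begin{equation}\label{eq:claim}
m^{-1/2}\|(z+Ax)_{I^c}\|_2\le\big(m^{-1/2}\|\bar z\|_2-r_V\big)_++\epsilon\,.
\end{equation}
Given this, Lemma~\ref{lem:trim}(a) for $T\times\{0\}$ yields
\[
\sv(A,T)\le\Psi_R(A,\cF)_++2\epsilon\le\Psi(A,\cF)_++2\epsilon\,,
\]
and the proposition follows.

To prove \eqref{eq:claim}, let $I_1:=\{i:|z_i|>R\}$, which by \eqref{eq:K1} has at most $\delta m/9$ elements. If $r_V\le\epsilon$, then $x=0$ and $I=I_1$ will do. Otherwise set
\[
y_i:=-\frac{\bar z_i}{\max(\|\bar z\|_2,w(V))}\qquad(1\le i\le m)\,,
\]
and choose $y_0\ge0$ to make $y$ a unit vector. (The extra row serves to reach points inside the ball, as $V$ need not be convex.) We have $|y_i|\le R/(\epsilon\sqrt m)$ for $i\ge1$, so $y\in\cY_D$.

Let $x\in V$ maximize $\langle y,\bar Ax\rangle$, and put $p:=m^{-1/2}\bar Ax$. By \eqref{eq:K1} and \eqref{eq:round}, $\|p\|_2\le K_1$ and $\langle y,p\rangle\ge r_V-\eta$. The set $I_2:=\{1\le i\le m:|p_i|>R'/\sqrt m\}$ has at most $K_1^2m/R'^2\le\delta m/9$ elements. Let $p'$ be $p$ with its coordinates in $I_2$ set to zero. Then
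\[
|\langle y,p-p'\rangle|\le\frac R{\epsilon\sqrt m}\,|I_2|^{1/2}K_1\le\eta\,,
\]
whence $\|p'\|_2\ge\langle y,p'\rangle\ge r_V-2\eta\ge\epsilon/2$. Therefore $p'/\|p'\|_2\in\cY_D$, and applying \eqref{eq:round} in this direction gives $\|p'\|_2=\langle p'/\|p'\|_2,p\rangle\le r_V+\eta$. Consequently,
\[
\|p'-r_Vy\|_2^2\le(r_V+\eta)^2-2r_V(r_V-2\eta)+r_V^2=6r_V\eta+\eta^2\le\epsilon^2\,.
\]
On $[m]\setminus I$, with $I:=I_1\cup I_2$, the vector $m^{-1/2}(z+Ax)$ coincides with $m^{-1/2}\bar z+p'$. By the choice of $y$, the vector $m^{-1/2}\bar z+r_V(y_1,\ldots,y_m)$ has norm $(m^{-1/2}\|\bar z\|_2-r_V)_+$. The last display thus yields \eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{thm:nb}}\label{sec:nb}

Throughout this section \eqref{eq:regime} is in force and $L:=\log(en/m)$, so that $L\log m=o(m)$. We write w.h.p.\ for ``with probability tending to one.'' Let $\|v\|_{(k)}$ be the sum of the $k$ largest $|v_j|$, and
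\[
\Theta_k(A):=\max_{v\in\ker A\setminus\{0\}}\frac{\|v\|_{(k)}}{\|v\|_1}\,.
\]
By the null space property~\cite[Thm.~4.5]{FR13}, $\nb(A)\ge k$ if and only if $\Theta_k(A)<1/2$. We also use the standard bound (see~\cite[\S10.3]{Ver18})
\begin{equation}\label{eq:width}
w(\sqrt pB_1^n\cap B_2^n)\le C_0\sqrt{p\log(en/p)}\qquad(1\le p\le n)\,.
\end{equation}
Theorem~\ref{thm:rsv} transfers approximate null vectors from one ensemble to another. The next lemma makes them exact.

\begin{lemma}\label{lem:transfer}
Let $A$ and $A'$ have i.i.d.\ entries, with possibly different laws satisfying \eqref{eq:mom} and \eqref{eq:tail}. Fix $K\ge1$, $\lambda\in(0,1)$ and $\eta>0$. Then for any non-random $1\le k\le\min(n,Km/L)$,
\[
\P\big(\Theta_k(A)\ge\lambda\,,\ \Theta_k(A')<\lambda-\eta\big)\to0\,.
\]
\end{lemma}

\begin{proof}
The compact set $T:=\{v:\|v\|_2=1,\ \|v\|_{(k)}\ge\lambda\|v\|_1\}$ lies in $\lambda^{-1}(\sqrt kB_1^n\cap B_2^n)$. Since $k\log(en/k)\le2Km$, we have $w(T)=O(\sqrt m)$ by \eqref{eq:width}. Fix $\epsilon\in(0,1/2)$. By Theorem~\ref{thm:rsv}, w.h.p.\ $\sv(A',T)\le\sv(A,T)+\epsilon$. If also $\Theta_k(A)\ge\lambda$, then $\sv(A,T)=0$, so a minimizer $v$ of $\|A'v\|_2$ over $T$ has $\|A'v\|_2\le\epsilon\sqrt m$. We combine this with three facts that hold w.h.p., with constants that do not depend on $\epsilon$.

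First, $\|v\|_1\ge\sqrt{cm/L}$ for a small $c>0$. Indeed, by \eqref{eq:dev} and \eqref{eq:width} with $p=cm/L$, every unit vector in $\sqrt pB_1^n$ is mapped to a vector of norm greater than $\sqrt m/2$.

Second, $\|A'v\|_\infty\le C_0\sqrt{\log m}$. This is a leave-one-out bound, of the kind used in~\cite{HS23}. Let $v^{(i)}\in T$ minimize $F_i(x):=\sum_{i'\ne i}(A'x)_{i'}^2$, chosen as a function of the rows other than $i$. Then
\[
F_i(v)+(A'v)_i^2\le F_i(v^{(i)})+(A'v^{(i)})_i^2\le F_i(v)+(A'v^{(i)})_i^2\,.
\]
So $|(A'v)_i|\le|(A'v^{(i)})_i|$, and the right side is sub-Gaussian by independence. A union bound over $i$ gives the claim.

Third, every $z\in\R^m$ can be written as $A'u$, with
\begin{equation}\label{eq:quot}
\|u\|_1\le C\max\big(\|z\|_2/\sqrt L\,,\ \|z\|_\infty\big)\,.
\end{equation}
Indeed, by~\cite[Thm.~4.2]{LPRT05}, an $m\times n'$ matrix $B$ with independent symmetric sub-Gaussian entries of unit variance and $C_0m\le n'\le2^m$ satisfies w.h.p.
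\[
BB_1^{n'}\supset c_0\big(B_\infty^m\cap\sqrt{\log(n'/m)}\,B_2^m\big)\,.
\]
When $n/m$ exceeds a large constant, apply this to the differences of disjoint pairs of columns of $A'$, divided by $\sqrt2$. When $n/m$ is bounded, so is $L$. The smallest singular value of $A'^{\mathsf T}$ is then w.h.p.\ at least $c\sqrt n$, by~\cite{RV09} and $\limsup m/n<1$. The solution $u$ of least Euclidean norm thus has $\|u\|_1\le\sqrt n\|u\|_2\le\|z\|_2/c$, which again gives \eqref{eq:quot}.

Apply \eqref{eq:quot} to $z=A'v$. Since $\log m=o(m/L)$, the first two facts give $\|u\|_1\le C'\epsilon\|v\|_1$, with $C'$ independent of $\epsilon$. For small $\epsilon$ the vector $v-u\in\ker A'$ is non-zero, and
\[
\Theta_k(A')\ge\frac{\lambda-C'\epsilon}{1+C'\epsilon}\ge\lambda-\eta\,.\qedhere
\]
\end{proof}

For $m\ll n$ it remains to locate the Gaussian threshold, with some room on each side. The first half of the next lemma is the bound of~\cite{DT09a} with a margin. We derive it from conic integral geometry, as developed in~\cite{ALMT14,MT14}.

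\begin{lemma}\label{lem:gauss}
Suppose $m/n\to0$ and let $k_0:=m/(2eL)$. For each $\eta\in(0,1)$ there is $c>0$ such that w.h.p.
\[
\Theta_{\lfloor(1-\eta)k_0\rfloor}(G)\le\tfrac12-c\,,\qquad\Theta_{\lceil(1+\eta)k_0\rceil}(G)\ge\tfrac12+c\,.
\]
\end{lemma}

\begin{proof}
Note that $k_0\to\infty$ and $k_0=o(m)$, and that $\log(n/k)=(1+o(1))L$ for $k$ of order $k_0$.

Let $k:=\lfloor(1-\eta)k_0\rfloor$, and fix $\vartheta\in(0,1)$ with $(1-\eta)(1+(e-1)\vartheta^{-2})<e$. If $\Theta_k(G)\ge\vartheta/(1+\vartheta)$, then $\ker G$ contains a non-zero point of one of the $2^k\binom nk$ convex cones
\[
\cC=\{v:\langle\varsigma,v_S\rangle\ge\vartheta\|v_{S^c}\|_1\}\,,\qquad|S|=k\,,\quad\varsigma\in\{\pm1\}^S\,.
\]
Let $(\nu_j)_{j\le n}$ be the intrinsic volumes of $\cC$ and $\Pi$ the projection onto $\cC$. Crofton's formula gives $\P(\ker G\cap\cC\ne\{0\})\le2\sum_{j>m}\nu_j$, see~\cite[\S5]{ALMT14}. Moreover, the law of $\|\Pi g\|_2^2$ is the mixture of the $\chi^2_j$ laws with weights $\nu_j$, see~\cite{MT14}. With $\gamma:=1-1/e$ we have $\E e^{\gamma\chi_j^2/2}=e^{j/2}$, so
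\[
\P(\ker G\cap\cC\ne\{0\})\le2e^{-m/2}\,\E\exp\big(\gamma\|\Pi g\|_2^2/2\big)\,.
\]
Now $\|\Pi g\|_2$ is the distance from $g$ to the polar cone. For any $t>0$, that cone contains all vectors that equal $-t\varsigma/\vartheta$ on $S$ and are bounded by $t$ off $S$. Hence
\[
\|\Pi g\|_2^2\le\|g_S+t\varsigma/\vartheta\|_2^2+\sum_{j\notin S}(|g_j|-t)_+^2\,.
\]
For $t^2=2\log(n/k)$, Gaussian integration gives
\[
\E e^{\gamma(g_1+t/\vartheta)^2/2}=\sqrt e\,(n/k)^{(e-1)/\vartheta^2}\,,\qquad\E e^{\gamma(|g_1|-t)_+^2/2}\le1+\sqrt e\,k/n\,.
\]
Summing over the cones,
\[
\log\P\Big(\Theta_k(G)\ge\frac\vartheta{1+\vartheta}\Big)\le-\frac m2+\Big(1+\frac{e-1}{\vartheta^2}\Big)k\log\frac nk+O(k)\,.
\]
As $k\log(n/k)=(1-\eta+o(1))m/(2e)$, the right side tends to $-\infty$. This proves the first bound.

For the second bound, reserve three disjoint sets of $n':=\lfloor n/3\rfloor$ columns. In the first, take $k_1:=\lceil k_0\rceil$ disjoint blocks of $\lfloor n'/k_1\rfloor$ columns each. Let $U$ consist of the vectors that equal $k_1^{-1/2}$ on one column of each block and vanish elsewhere. Then $|U|=e^{m/(2e)+o(m)}$. We show that w.h.p.
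\begin{equation}\label{eq:short}
\min_{v\in U}\|Gv\|_2^2\le(1+o(1))\,m/e\,.
\end{equation}
Let $N$ count the $v\in U$ with $\|Gv\|_2^2\le m/e$. By Cram\'er's theorem $\P(\chi_m^2\le m/e)=e^{-m/(2e)+o(m)}$, so $\E N=e^{o(m)}$. For $v,v'\in U$ with $\langle v,v'\rangle=q\in[0,1]$, and any $s\ge0$, the probability that both are counted is at most
\[
e^{sm/e}\big[(1+s(1+q))(1+s(1-q))\big]^{-m/2}\,.
\]
Put $a:=e-1$, $s:=a/(1+q)$ and $t:=(1-q)/(1+q)$. The bound becomes
\[
\exp\Big(-\frac{(2-q)m}{2e}-\frac m2\,h(t)\Big)\,,\qquad h(t):=\log(1+at)-\frac{at}e-\frac{2t}{e(1+t)}\,.
\]
Here $h(0)=h(1)=0$, and $h'(t)$ has the sign of $a^2(1-t)(1+t)^2-2(1+at)$. This polynomial is concave on $[0,1]$, positive at $0$ and negative at $1$. So $h$ first increases and then decreases, whence $h\ge0$ on $[0,1]$. At most $2^{k_1}|U|^{2-q}$ pairs have overlap $q$, and $q$ takes at most $k_1+1$ values. It follows that $\E N^2\le e^{o(m)}$, and thus $\P(N>0)\ge e^{-o(m)}$. Since $\min_U\|Gv\|_2$ is a $1$-Lipschitz function of $G$, Gaussian concentration upgrades this to \eqref{eq:short}.

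Let $v$ attain the minimum in \eqref{eq:short}. Let $v'$ equal $e^{-1}k_1^{-1/2}$ on a fixed set of $k_2:=\lfloor\eta k_0/2\rfloor$ columns of the second reserved set, and vanish elsewhere. For one choice of sign, $x:=v\pm v'$ has $\|Gx\|_2^2\le\|Gv\|_2^2+\|Gv'\|_2^2$. So w.h.p.
\begin{equation}\label{eq:x}
\|x\|_1=\Big(1+\frac\eta{2e}+o(1)\Big)\sqrt{k_0}\,,\qquad\|Gx\|_2\le\Big(1+\frac\eta{4e}+o(1)\Big)\sqrt{\frac me}\,.
\end{equation}

Finally, let $G'$ consist of the third set of columns, and let $V:=B_1^{n'}\cap m^{-1/2}B_2^{n'}$. Placing a coordinate $\pm1/m$ in each of $m$ disjoint blocks shows that
\[
w(V)\ge\E\max_{j\le n'/m}|g_j|=(1+o(1))\sqrt{2L}\,.
\]
Gordon's min-max inequality~\cite{Gor85} gives $\E\min_{\|y\|_2=1}\max_{u\in V}\langle y,G'u\rangle\ge w(V)-1$. By Gaussian concentration, w.h.p.\ the convex set $G'B_1^{n'}$ therefore contains the centered ball of radius $(1-o(1))\sqrt{2L}$. In view of \eqref{eq:x}, there is a vector $u$ supported on the third set with $Gu=Gx$ and
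\[
\|u\|_1\le\Big(1+\frac\eta{4e}+o(1)\Big)\sqrt{k_0}\,.
\]
The null vector $x-u$ shows that $\Theta_{k_1+k_2}(G)\ge\|x\|_1/(\|x\|_1+\|u\|_1)\ge\frac12+c$. Since $k_1+k_2\le\lceil(1+\eta)k_0\rceil$ for large $n$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nb}]
Passing to subsequences, we may assume that $m/n\to\delta\in[0,1)$.

Suppose $\delta=0$ and fix $\eta\in(0,1)$. Apply Lemma~\ref{lem:transfer} to the pair $(A,G)$ at $k=\lfloor(1-\eta)k_0\rfloor$, and to the pair $(G,A)$ at $k=\lceil(1+\eta)k_0\rceil$. In view of Lemma~\ref{lem:gauss}, w.h.p.
\[
\Theta_{\lfloor(1-\eta)k_0\rfloor}(A)<\tfrac12\le\Theta_{\lceil(1+\eta)k_0\rceil}(A)\,.
\]
So $\nb(A)/k_0\to1$ in probability, which is part (b). The same holds for $G$, giving part (a) in this case.

Suppose $\delta>0$, so that Lemma~\ref{lem:transfer} applies to all $k\le n$. Fix $\eta\in(0,1)$ and let $p:=\lceil\eta n\rceil$. Among any $n-k$ coordinates of a vector, the $p$ largest carry at least a fraction $p/n$ of their $\ell_1$ norm. Hence, for any matrix,
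\[
\Theta_{k+p}\ge\Theta_k+\eta(1-\Theta_k)\qquad(k+p\le n)\,.
\]
By Lemma~\ref{lem:transfer}, w.h.p.\ the following holds for each of the boundedly many multiples $k\le n$ of $p$: if $\nb(A)<k$, then $\Theta_k(G)\ge\frac12-\frac\eta4$. In that case either $k+p>n$ or $\Theta_{k+p}(G)\ge\frac12$, and so $\nb(G)<k+p$. It follows that w.h.p.\ $\nb(G)\le\nb(A)+2p$. Exchanging the roles of $A$ and $G$, and letting $\eta\to0$, we conclude that $(\nb(A)-\nb(G))/n\to0$ in probability. By~\cite{Don06}, w.h.p.\ $\nb(G)\ge(\rho_S(\delta)-o(1))m$ with $\rho_S(\delta)>0$, and part (a) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMT14} D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp.
Living on the edge: phase transitions in convex programs with random data.
\emph{Inf. Inference}, 3(3):224--294, 2014.

\bibitem{BLM15} M.~Bayati, M.~Lelarge, and A.~Montanari.
Universality in polytope phase transitions and message passing algorithms.
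\emph{Ann. Appl. Probab.}, 25(2):753--822, 2015.

\bibitem{Cha06} S.~Chatterjee.
A generalization of the Lindeberg principle.
\emph{Ann. Probab.}, 34(6):2061--2076, 2006.

\bibitem{DLZ21} A.~Dembo, E.~Lubetzky, and O.~Zeitouni.
Universality for Langevin-like spin glass dynamics.
\emph{Ann. Appl. Probab.}, 31(6):2864--2880, 2021. arXiv:1911.08001.

\bibitem{Don05} D.~L. Donoho.
Neighborly polytopes and sparse solution of underdetermined linear equations.
Technical report, Department of Statistics, Stanford University, 2005.

\bibitem{Don06} D.~L. Donoho.
High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension.
\emph{Discrete Comput. Geom.}, 35(4):617--652, 2006.

\bibitem{DT09a} D.~L. Donoho and J.~Tanner.
Counting faces of randomly projected polytopes when the projection radically lowers dimension.
\emph{J. Amer. Math. Soc.}, 22(1):1--53, 2009.

\bibitem{DT09b} D.~L. Donoho and J.~Tanner.
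Observed universality of phase transitions in high-dimensional geometry, with implications for modern data analysis and signal processing.
\emph{Philos. Trans. R. Soc. A}, 367:4273--4293, 2009.

\bibitem{FR13} S.~Foucart and H.~Rauhut.
\emph{A Mathematical Introduction to Compressive Sensing}.
Birkh\"auser, 2013.

\bibitem{Gor85} Y.~Gordon.
Some inequalities for Gaussian processes and applications.
\emph{Israel J. Math.}, 50(4):265--289, 1985.

\bibitem{Gor88} Y.~Gordon.
On Milman's inequality and random subspaces which escape through a mesh in $\R^n$.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, pages 84--106. Springer, 1988.

\bibitem{HS23} Q.~Han and Y.~Shen.
Universality of regularized regression estimators in high dimensions.
\emph{Ann. Statist.}, 51(4):1799--1823, 2023.

\bibitem{KlM05} B.~Klartag and S.~Mendelson.
Empirical processes and random projections.
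\emph{J. Funct. Anal.}, 225(1):229--245, 2005.

\bibitem{KM11} S.~B. Korada and A.~Montanari.
Applications of the Lindeberg principle in communications and statistical learning.
\emph{IEEE Trans. Inform. Theory}, 57(4):2440--2450, 2011.

\bibitem{LMPV17} C.~Liaw, A.~Mehrabian, Y.~Plan, and R.~Vershynin.
A simple tool for bounding the deviation of random matrices on geometric sets.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169, pages 277--299. Springer, 2017.

\bibitem{LPRT05} A.~E. Litvak, A.~Pajor, M.~Rudelson, and N.~Tomczak-Jaegermann.
Smallest singular value of random matrices and geometry of random polytopes.
\emph{Adv. Math.}, 195(2):491--523, 2005.

\bibitem{MT14} M.~B. McCoy and J.~A. Tropp.
From Steiner formulas for cones to concentration of intrinsic volumes.
\emph{Discrete Comput. Geom.}, 51(4):926--963, 2014.

\bibitem{MPT07} S.~Mendelson, A.~Pajor, and N.~Tomczak-Jaegermann.
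Reconstruction and subgaussian operators in asymptotic geometric analysis.
\emph{Geom. Funct. Anal.}, 17(4):1248--1282, 2007.

\bibitem{MS22} A.~Montanari and B.~Saeed.
Universality of empirical risk minimization.
In \emph{Conference on Learning Theory}, 2022.

\bibitem{NS23} S.~Nakajima and N.~Sun.
Sharp threshold sequence and universality for Ising perceptron models.
In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2023.

\bibitem{OT18} S.~Oymak and J.~A. Tropp.
Universality laws for randomized dimension reduction, with applications.
\emph{Inf. Inference}, 7(3):337--446, 2018.

\bibitem{RV09} M.~Rudelson and R.~Vershynin.
Smallest singular value of a random rectangular matrix.
\emph{Comm. Pure Appl. Math.}, 62(12):1707--1739, 2009.

\bibitem{Tal14} M.~Talagrand.
\emph{Upper and Lower Bounds for Stochastic Processes}.
Springer, 2014.

\bibitem{Ver18} R.~Vershynin.
\emph{High-Dimensional Probability}.
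Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
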